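\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{The Degree-Product and Ore-Degree Versions of the\\ Faudree--Gy\'arf\'as--Schelp--Tuza Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Lu, Qiao, Ying and Song proved that
$\omega(L(G)^2)\leq\Delta^2+\lfloor\frac{\Delta}{2}\rfloor^2$ for loopless
multigraphs $G$ of maximum degree $\Delta$. In this paper, we replace the
maximum degree by smaller parameters. We first show that every loopless
multigraph satisfies
$\omega(L(G)^2)\leq\frac54\max_{uv\in E(G)}d(u)d(v)$.
In terms of the Ore-degree $\theta=\max_{uv\in E(G)}(d(u)+d(v))$, this gives
$\omega(L(G)^2)\leq\frac5{16}\theta^2$, with the best possible coefficient.
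For simple graphs with $\theta$ sufficiently large or divisible by four, we then
prove the exact bound
$\lfloor\frac{\theta^2}{4}\rfloor+\lfloor\frac{\theta}{4}\rfloor^2$ and find all
cliques attaining it. For these $\theta$, this settles the clique version of a
conjecture of Chen, Huang, Yu and Zhou. We also prove a stability theorem with a
linear error term. The proofs apply inequalities of Lu et al.\ to auxiliary
graphs and need no further computation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

Graphs are finite, and they are simple unless we call them multigraphs.
Multigraphs have no loops, and their degrees count parallel edges separately.
We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$,
and $\Delta(G)$ for the maximum degree. The \emph{degree product} and the
\emph{Ore-degree} of a multigraph $G$ with at least one edge are
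\[
 \pi(G)=\max_{uv\in E(G)}d(u)d(v),\qquad
 \theta(G)=\max_{uv\in E(G)}\bigl(d(u)+d(v)\bigr).
\]
They satisfy $\pi(G)\leq\frac14\theta(G)^2\leq\Delta(G)^2$. For stars, $\pi(G)$
is as small as $\Delta(G)$.

A \emph{strong clique} is a set $H\subseteq E(G)$ in which any two edges share an
endpoint or are joined by an edge of $G$. Its largest possible size is
$\omega(L(G)^2)$, the clique number of the square of the line graph. This number
is a lower bound on the \emph{strong chromatic index} $\chi(L(G)^2)$. Once $H$ is
fixed, we call its edges \emph{marked}, and a \emph{marked neighbor} of $v$ is a
vertex joined to $v$ by a marked edge. We use the definition in the following form:
\begin{equation}\label{eq:cover}
 \text{if $uv\in H$, then $N(u)\cup N(v)$ contains an endpoint of every edge of $H$.}
\end{equation}
If $G'$ is an induced subgraph of $G$, then $H\cap E(G')$ is a strong clique of $G'$.

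For positive integers $n_0,\ldots,n_4$, the \emph{blow-up} $C_5(n_0,\ldots,n_4)$
has disjoint parts $V_i$ of size $n_i$, and its edges are the pairs with one
vertex in $V_i$ and one in $V_{i+1}$. Indices of parts are read modulo five.
A blow-up contained in $G$ need not be induced.

\subsection{Background and Main Results}

Let $f(d)=d^2+\lfloor\frac d2\rfloor^2$. The Erd\H{o}s--Ne\v{s}et\v{r}il
conjecture predicts that $\chi(L(G)^2)\leq f(\Delta(G))$. Chung, Gy\'arf\'as,
Tuza and Trotter~\cite{CGTT} proved this when all of $E(G)$ is a strong clique,
and they found the extremal graphs in that case. In 1990, Faudree, Gy\'arf\'as,
Schelp and Tuza~\cite{FGST} conjectured the same bound for every strong clique.
Their conjecture was recently proved by Lu, Qiao, Ying and Song.

\begin{theorem}[\cite{LQYS}]\label{thm:LQYS}
If $G$ is a multigraph, then $\omega(L(G)^2)\leq f(\Delta(G))\leq\frac54\Delta(G)^2$.
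\end{theorem}

The maximum degree is a poor measure when the vertices of large degree are
pairwise nonadjacent. For bipartite graphs, Brualdi and Quinn Massey~\cite{BQ}
conjectured that the strong chromatic index is at most the product of the maximum
degrees on the two sides. Luo, Yu and Zhou~\cite{LYZ} proved this fractionally
and asymptotically. For general graphs, Chen, Huang, Yu and Zhou proposed a bound
in terms of the Ore-degree. They gave one formula for each residue modulo four,
and these formulas can be combined into
\[
 F(\theta)=\Bigl\lfloor\frac{\theta^2}{4}\Bigr\rfloor+\Bigl\lfloor\frac{\theta}{4}\Bigr\rfloor^2 .
\]

\begin{conjecture}[\cite{CHYZ}]\label{conj:CHYZ}
If $G$ is a graph with $\theta(G)\geq5$, then $\chi(L(G)^2)\leq F(\theta(G))$.
\end{conjecture}

Since $F(2d)=f(d)$, this strengthens the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture.
It is known for $\theta(G)\leq6$; see~\cite{HKX} for its present status.
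\textbf{Table~\ref{tab:previous}} lists the earlier bounds on the clique number
in terms of $\theta=\theta(G)$. The second row combines the bipartite bound
of~\cite{KMP} with a reduction from~\cite{FP}. \textbf{Theorem~\ref{thm:LQYS}}
does not yield these bounds, since $\Delta(G)$ can be as large as $\theta-1$.

\begin{table}[ht]
\centering
\caption{Earlier Ore-degree bounds for simple graphs.}\label{tab:previous}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Authors & Upper bound on $\omega(L(G)^2)$ & Reference\\ \hline
Faron and Postle & $\frac13\theta^2$ & \cite{FP}\\ \hline
Kumar, Mohar and Pragada & $\frac{2607}{7948}\theta^2\approx0.328\,\theta^2$ & \cite{KMP}\\ \hline
\end{tabular}
\end{table}

Our first result replaces $\Delta(G)^2$ by the degree product.

\begin{theorem}\label{thm:product}
Every multigraph $G$ with at least one edge satisfies
\[
 \omega(L(G)^2)\leq\frac54\,\pi(G)\leq\frac5{16}\,\theta(G)^2 .
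\]
\end{theorem}

For simple graphs we determine the exact value. Write $\theta=4r+k$ with
$0\leq k\leq3$, so that
\begin{equation}\label{eq:F}
 F(\theta)=5r^2+2rk+\Bigl\lfloor\frac{k^2}4\Bigr\rfloor
 =\frac5{16}\theta^2-\frac{k\theta}{8}-c_k,
 \qquad c_k=\frac{3k^2}{16}-\Bigl\lfloor\frac{k^2}4\Bigr\rfloor\leq\frac3{16}.
\end{equation}
For $r\geq1$, call a blow-up \emph{$\theta$-extremal} if it is isomorphic to
$C_5(r+k_0,\ldots,r+k_4)$, where $(k_0,\ldots,k_4)$ has sum $k$ and is one of
\[
 (0,0,0,0,0),\quad(1,0,0,0,0),\quad(1,1,0,0,0),\quad(1,1,1,0,0),\quad(2,1,0,0,0).
\]

\begin{theorem}\label{thm:exact}
Let $\theta$ be a positive integer such that $4\mid\theta$ or
$\theta\geq10^{33}$. Let $H$ be a strong clique in a graph $G$ with
$\theta(G)\leq\theta$. Then $|H|\leq F(\theta)$, and equality holds if and only
if $H$ is the edge set of a $\theta$-extremal blow-up. Moreover, if
$\theta\geq10^{33}$ and $|H|>F(\theta)-\frac{\theta}{60}$, then $G$ contains a
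blow-up of $C_5$ that includes every edge of $H$.
\end{theorem}

Taking $\theta=2\Delta(G)$ shows that, for simple graphs of even or sufficiently
large maximum degree, only one strong clique attains the bound in
\textbf{Theorem~\ref{thm:LQYS}}, up to isomorphism. The proof also gives the
following stability theorem, whose form is modelled on F\"uredi's version of
stability for Tur\'an's theorem~\cite{Furedi}.

\begin{theorem}\label{thm:stability}
Let $\theta$ be a positive integer and let $H$ be a strong clique in a graph $G$
with $\theta(G)\leq\theta$. If $|H|=\frac5{16}\theta^2-t$ and
$t\leq10^{-33}\theta^2$, then $G$ contains a blow-up of $C_5$ that includes all
but at most $\frac65t$ edges of $H$.
\end{theorem}

A $\theta$-extremal blow-up has Ore-degree $\theta$, and its $F(\theta)$ edges
form a strong clique. Hence \textbf{Theorem~\ref{thm:exact}} is sharp, and
$C_5(r,r,r,r,r)$ gives equality throughout \textbf{Theorem~\ref{thm:product}}.
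The gap $\frac{\theta}{60}$ has the correct order. To see this, put
$s=\lfloor\frac{\theta-2}4\rfloor$ and add one edge between $V_0$ and $V_2$ in
$C_5(s,s,s,s,s)$. The result has Ore-degree at most $\theta$, and its
$F(\theta)-O(\theta)$ edges form a strong clique containing a triangle.

Two limitations remain. First, when $4\nmid\theta$ and either $G$ has parallel
edges or $\theta<10^{33}$, we prove only \textbf{Theorem~\ref{thm:product}}. Its
bound exceeds $F(\theta)$ by less than $\frac\theta2$, and it does not recover
the odd-degree term of \textbf{Theorem~\ref{thm:LQYS}}. Second, the bounds in
\textbf{Table~\ref{tab:previous}} need only the degree sums along edges of $H$,
whereas we use those along all edges of $G$.

\section{The Method of the Proof}

We turn a multigraph of bounded degree product into a multigraph of bounded
maximum degree, and apply \textbf{Theorem~\ref{thm:LQYS}} to the latter. The
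transformation gains at every edge whose endpoints have very different degrees.
Therefore a nearly extremal strong clique has few edges at vertices of degree
much above $\frac\theta2$. After deleting these vertices, we find a large
blow-up of $C_5$ by means of two flag inequalities from~\cite{LQYS}. We then
restore the deleted vertices and count the marked edges around the blow-up.

\subsection{Rebalancing the Degrees}

Let $G$ be a multigraph without isolated vertices. Call a function
$\varphi\colon V(G)\to\{1,2,\ldots\}$ \emph{admissible} if $d(u)\leq\varphi(v)$
whenever $u$ and $v$ are adjacent. For an edge $e$ with endpoints $u,v$, put
\[
 w_\varphi(e)=\frac1{\max\{d(u)\varphi(u),\,d(v)\varphi(v)\}}.
\]

\begin{lemma}\label{lem:rebalance}
Let $\varphi$ be admissible and let $H$ be a strong clique of $G$. There are a
positive integer $T$ and a multigraph $G^*$ with $\Delta(G^*)\leq T$ that has a
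strong clique of size $T^2\sum_{e\in H}w_\varphi(e)$.
\end{lemma}

\begin{proof}
For an edge $e$ with endpoints $u,v$, define
\[
 \mu_e=\min\Bigl\{\frac{\varphi(u)}{d(v)},\frac{\varphi(v)}{d(u)}\Bigr\}.
\]
Admissibility gives $\mu_e\geq1$. Choose $T$ so that $T/\varphi(v)$ and
$\mu_eT/\varphi(v)$ are integers for all vertices $v$ and edges $e$. Replace each
vertex $v$ by a set $B_v$ of $T/\varphi(v)$ vertices.

Replace each edge $e=uv$ by a bipartite multigraph $G_e$ between $B_u$ and $B_v$,
built as follows. Start with the complete bipartite graph. Attach
$(\mu_e-1)|B_v|$ further half-edges to each vertex of $B_u$, and
$(\mu_e-1)|B_u|$ to each vertex of $B_v$. The two sides have equally many
half-edges, so we may pair them across. Let $G^*$ be the edge-disjoint union of
the multigraphs $G_e$.

A vertex of $B_v$ has degree $\mu_eT/\varphi(u)\leq T/d(v)$ in $G_e$. There are
$d(v)$ edges $e$ at $v$, so $\Delta(G^*)\leq T$. Also
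\[
 |E(G_e)|=\frac{\mu_eT^2}{\varphi(u)\varphi(v)}=T^2w_\varphi(e).
\]
Finally, take an edge of $G_e$ and an edge of $G_{e'}$, where $e,e'\in H$ may be
equal. By \eqref{eq:cover}, an endpoint $x$ of $e$ is adjacent in $G$ to an
endpoint $y$ of $e'$. Every vertex of $B_x$ is adjacent to every vertex of $B_y$,
so the two chosen edges are joined by an edge of $G^*$ or share an endpoint. Thus
$\bigcup_{e\in H}E(G_e)$ is a strong clique of the required size.
\end{proof}

The multigraph $G^*$ may have parallel edges even if $G$ is simple. It is
therefore essential that \textbf{Theorem~\ref{thm:LQYS}} covers multigraphs.

\subsection{The Five-Cycle Inequalities}

We recall the second result that we take from~\cite{LQYS}. Let $D$ be a positive
integer, let $G$ be a graph with $\Delta(G)\leq D$, and let $H$ be a strong
clique of size $s>0$. Let $\mathcal C$ be the set of tuples $C=(c_0,\ldots,c_4)$
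for which $c_0c_1c_2c_3c_4c_0$ is an induced cycle of $G$ with all five edges
marked. For such a tuple, let $U_i$ be the set of vertices whose only neighbors
on the cycle are $c_{i-1}$ and $c_{i+1}$, with both of these edges marked. Put
\[
 R(C)=5D-2\sum_{i=0}^4|U_i|,\qquad
 q_C=\frac{|\mathcal C|}{2sD^3},\qquad
 L_R=\frac1{2sD^3}\sum_{C\in\mathcal C}\frac{R(C)}D .
\]

\begin{lemma}[{\cite[Section~3.3, inequalities (3.8)]{LQYS}}]\label{lem:flags}
If the marked edges contain no $K_5$, then
\[
 \frac s{D^2}-0.99999\,q_C\leq\frac54-\frac{0.99999}8+2\cdot10^{-9},\qquad
 \frac s{D^2}+0.5682\,L_R\leq\frac54+10^{-9}.
\]
\end{lemma}

These inequalities are (S3.26) in the supplement to~\cite{LQYS}. In~\cite{LQYS}
they are applied after a marked $K_5$ has been excluded, so we keep that
hypothesis. \textbf{Theorem~\ref{thm:LQYS}} and \textbf{Lemma~\ref{lem:flags}}
are computer-assisted, and they are the only results we use without proof.

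\section{The Proof of the Bound $\frac54\pi$}

In this section, we prove a weighted form of \textbf{Theorem~\ref{thm:product}}.

\begin{theorem}\label{thm:weighted}
Let $H$ be a strong clique in a multigraph without isolated vertices. Then
$\sum_{e\in H}w_\varphi(e)\leq\frac54$ for every admissible function $\varphi$.
\end{theorem}

\begin{proof}
Apply \textbf{Theorem~\ref{thm:LQYS}} to the multigraph in
\textbf{Lemma~\ref{lem:rebalance}} and divide by $T^2$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:product}}]
Delete the isolated vertices and let $\varphi(v)$ be the largest degree of a
neighbor of $v$. Then $d(v)\varphi(v)\leq\pi(G)$ for every $v$, so
$w_\varphi(e)\geq1/\pi(G)$ for every edge $e$. By
\textbf{Theorem~\ref{thm:weighted}}, every strong clique has at most
$\frac54\pi(G)$ edges.
\end{proof}

A different choice of $\varphi$ limits the number of marked edges at vertices of
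large degree.

\begin{lemma}\label{lem:high}
Let $\theta$ be a positive integer, let $H$ be a strong clique in a multigraph
$G$ with $\theta(G)\leq\theta$, and let $0<\tau<\frac12$. If $m_\tau$ edges of
$H$ have an endpoint of degree at least $(\frac12+\tau)\theta$, then
\[
 |H|+4\tau^2m_\tau\leq\frac5{16}\theta^2 .
\]
\end{lemma}

\begin{proof}
Delete the isolated vertices. The function $\varphi(v)=\theta-d(v)$ is
admissible, and
\[
 d(v)\varphi(v)=\frac{\theta^2}4-\Bigl(d(v)-\frac\theta2\Bigr)^2 .
\]
Hence every edge has weight at least $4/\theta^2$. If one endpoint of $e$ has
degree at least $(\frac12+\tau)\theta$, then the other has degree at most
$(\frac12-\tau)\theta$. In this case
\[
 w_\varphi(e)\geq\frac4{(1-4\tau^2)\theta^2}\geq\frac{4(1+4\tau^2)}{\theta^2}.
\]
The lemma now follows from \textbf{Theorem~\ref{thm:weighted}}.
\end{proof}

\section{The Proof of the Bound $\lfloor\frac{\theta^2}4\rfloor+\lfloor\frac\theta4\rfloor^2$}

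In this section, we prove \textbf{Theorems~\ref{thm:exact}
and~\ref{thm:stability}}. All graphs are now simple.

\subsection{The Structure of a Large Strong Clique}

We first show that the hypothesis of \textbf{Lemma~\ref{lem:flags}} can be
arranged at small cost.

\begin{lemma}\label{lem:K5}
Let $H$ be a strong clique in a graph of maximum degree at most $D$, and suppose
that $|H|\geq(\frac54-\delta)D^2$ with $\delta\geq0$. Then some $H'\subseteq H$
with $|H'|\geq(\frac54-5\delta)D^2$ contains no $K_5$.
\end{lemma}

\begin{proof}
We may assume that $H$ contains a $K_5$ on vertices $z_1,\ldots,z_5$. Put
$I(v)=\{i:v\in N(z_i)\}$. A vertex cover of $K_5$ has at least four vertices, so
\eqref{eq:cover} gives $|I(u)\cup I(v)|\geq4$ for every $uv\in H$.

Let $a_i$ marked edges have both endpoints in $N(z_i)$. At most $D^2-a_i$ marked
edges meet $N(z_i)$. Summing over $i$ gives $4|H|\leq5D^2-\sum_ia_i$, so
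$\sum_ia_i\leq4\delta D^2$. Obtain $H'$ by removing all edges that lie inside
some $N(z_i)$.

For $uv\in H'$, the sets $I(u)$ and $I(v)$ are disjoint and have total size at
least four. A triangle in $H'$ would give three pairwise disjoint subsets of
$\{1,\ldots,5\}$ with total size at least six. Thus $H'$ has no triangle.
\end{proof}

From now until the end of \textbf{Subsection~\ref{sub:count}}, let $\theta$ be a
positive integer and let $H$ be a strong clique in a graph $G$ such that
\begin{equation}\label{eq:setting}
 \theta(G)\leq\theta,\qquad |H|=\frac5{16}\theta^2-t,\qquad t\leq10^{-33}\theta^2 .
\end{equation}
Put $\gamma=\frac\theta{3000}$. Nothing below requires $\gamma\geq1$.

\begin{lemma}\label{lem:core}
The graph $G$ contains a blow-up of $C_5$ with parts $W_0,\ldots,W_4$ such that
$|W_i|\geq\frac\theta4-\gamma$, and each vertex of $W_i$ has at most $\gamma$
unmarked edges to $W_{i-1}\cup W_{i+1}$.
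\end{lemma}

\begin{proof}
Put $\tau=10^{-11}$ and $D=\lfloor(\frac12+\tau)\theta\rfloor$. Obtain $G_1$ from
$G$ by deleting the vertices of degree at least $(\frac12+\tau)\theta$, and put
$H_1=H\cap E(G_1)$. Then $\Delta(G_1)\leq D$, and \textbf{Lemma~\ref{lem:high}} gives
\[
 |H_1|\geq\frac5{16}\theta^2-t-\frac t{4\tau^2}
 \geq\Bigl(\frac5{16}-3\cdot10^{-12}\Bigr)\theta^2
 \geq\Bigl(\frac54-10^{-10}\Bigr)D^2 .
\]
Since $|H_1|\leq\frac54D^2$, we also have $D\geq(\frac12-\tau)\theta$. By
\textbf{Lemma~\ref{lem:K5}}, there is a set $H_2\subseteq H_1$ with no $K_5$ and
with $|H_2|\geq(\frac54-10^{-9})D^2$.

Apply \textbf{Lemma~\ref{lem:flags}} to $H_2$ in $G_1$. It gives $q_C\geq0.12$
and $L_R\leq3.6\cdot10^{-9}$. The average of $R(C)/D$ over $\mathcal C$ is
$L_R/q_C$, so some $C=(c_0,\ldots,c_4)$ satisfies
\[
 R:=R(C)\leq3\cdot10^{-8}D .
\]
Fix this cycle and its sets $U_i$. Neighborhoods in the rest of this proof are
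taken in $G_1$.

As observed in~\cite{LQYS}, consecutive sets $U_i$ are completely joined. For
$x\in U_i$ and $y\in U_{i+1}$, the edges $xc_{i-1}$ and $yc_{i+2}$ belong to
$H_2$, and $xy$ is the only pair that can join them. Let $K_0$ be the resulting
blow-up and put $U=\bigcup_iU_i$. The numbers $R_i=D-|U_{i-1}|-|U_{i+1}|$ are
nonnegative and have sum $R$. In particular,
\[
 |U_i|=|U|-(D-R_{i+2})-(D-R_{i+3})\geq\frac{D-R}2\geq\frac\theta4-10^{-8}\theta .
\]

We next count the edges of $H_2$ outside $K_0$. A vertex of $U_i$ lies on at most
$R_i$ of them, so at most $DR$ of them meet $U$. By \eqref{eq:cover}, each of the
others has an endpoint in $(N(c_0)\cup N(c_1))\setminus U$. This set has at most
$R$ vertices, so there are at most $DR$ such edges. On the other hand,
$|E(K_0)|\leq\frac12D|U|\leq\frac54D^2$. Hence the number of edges of $K_0$
outside $H_2$ is at most
\[
 10^{-9}D^2+2DR\leq2\cdot10^{-8}\theta^2 .
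\]
At most $4\cdot10^{-8}\theta^2/\gamma=1.2\cdot10^{-4}\theta$ vertices lie on more
than $\gamma$ of these edges. Removing those vertices from the sets $U_i$ leaves
sets $W_i$ with the required properties.
\end{proof}

\subsection{Counting Around the Blow-Up}\label{sub:count}

We now return to the whole graph $G$. Fix the sets in
\textbf{Lemma~\ref{lem:core}} and put $W=\bigcup_iW_i$. Every vertex of $W$ has
degree at least $\frac\theta2-2\gamma$. The bound on the Ore-degree therefore
gives the first two facts below. The third follows from \eqref{eq:cover} and
\textbf{Lemma~\ref{lem:core}}.
\begin{enumerate}
\item[(A)] A vertex with a neighbor in $W$ has degree at most $\frac\theta2+2\gamma$.
\item[(B)] A vertex of $W_i$ has at most $4\gamma$ neighbors outside $W_{i-1}\cup W_{i+1}$.
\item[(C)] If $pq\in H$ and $N(p)\cup N(q)$ misses a vertex of $W_i$, then it
misses at most $\gamma$ vertices of $W_{i-1}\cup W_{i+1}$.
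\end{enumerate}

Say that a vertex \emph{sees} $W_j$ if it has at least $\frac\theta4-6\gamma$
neighbors in $W_j$. By (A), a vertex sees at most two parts. If it sees two, then
it has at most $14\gamma$ neighbors outside them. We also have the following fact.
\begin{enumerate}
\item[(D)] A vertex with a marked neighbor in $W_i$ sees $W_{i+2}$ or $W_{i-2}$.
\end{enumerate}
Indeed, let $pw\in H$ with $w\in W_i$. The parts $W_{i+2}$ and $W_{i-2}$ are
consecutive. By (C), the set $N(p)\cup N(w)$ contains all but at most $\gamma$
vertices of one of them. By (B), at most $4\gamma$ of these vertices are
neighbors of $w$.

Let $V_i$ be the set of vertices that see both $W_{i-1}$ and $W_{i+1}$ and have
more than $18\gamma$ marked neighbors in each of these two parts. The sets $V_i$
are disjoint, and $W_i\subseteq V_i$. Put $V=\bigcup_iV_i$, and let $X$ be the
set of vertices outside $V$ that lie on a marked edge.

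\begin{lemma}\label{lem:complete}
Every vertex of $V_i$ is adjacent to every vertex of $V_{i+1}$.
\end{lemma}

\begin{proof}
Let $p\in V_i$ and $q\in V_{i+1}$. The vertex $q$ has at most $14\gamma$
neighbors in $W_{i-1}$. Hence $p$ has a marked neighbor $w\in W_{i-1}$ that is
not adjacent to $q$. In $W_{i+2}$, the vertex $p$ has at most $14\gamma$
neighbors and $w$ has at most $4\gamma$. Hence $q$ has a marked neighbor
$w'\in W_{i+2}$ adjacent to neither $p$ nor $w$. Applying \eqref{eq:cover} to
$pw$ and $qw'$ shows that $pq\in E(G)$.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Every vertex of $X$ has at least $\frac\theta4-24\gamma$ unmarked edges to $W$.
\end{lemma}

\begin{proof}
Let $p\in X$. Suppose first that $p$ has no marked neighbor in $W$, and choose
$pq\in H$. By (C), the parts in which $N(p)\cup N(q)$ misses more than $\gamma$
vertices are pairwise nonconsecutive, so there are at most two of them. Thus
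$N(p)\cup N(q)$ contains at least $3(\frac\theta4-2\gamma)$ vertices of $W$. By
(A), at most $\frac\theta2+2\gamma$ of these are neighbors of $q$. So $p$ has at
least $\frac\theta4-8\gamma$ edges to $W$, all unmarked.

Now suppose that $p$ has a marked neighbor in $W$. By (D), it sees some part
$W_j$. If $p$ has at most $18\gamma$ marked neighbors in a part that it sees,
then that part supplies the required unmarked edges. Otherwise $p$ has more than
$18\gamma$ marked neighbors in $W_j$. By (D), it then sees $W_{j+2}$ or
$W_{j-2}$, and it has more than $18\gamma$ marked neighbors there too. This
places $p$ in $V_{j+1}$ or $V_{j-1}$, a contradiction.
\end{proof}

Let $K$ be the blow-up with parts $V_0,\ldots,V_4$ given by
\textbf{Lemma~\ref{lem:complete}}. Put
\[
 n_i=|V_i|,\qquad n=|V|,\qquad y_i=\frac\theta4-n_i,\qquad
 Y=\sum_{i=0}^4y_i=\frac{5\theta}4-n .
\]
Let $x_i$ be the largest number of edges of $E(G)\setminus E(K)$ at a vertex of
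$V_i$. Vertices attaining $x_i$ and $x_{i+1}$ are adjacent, and their degrees in
$K$ have sum $n-n_{i+3}$. Consequently
\begin{equation}\label{eq:slack}
 0\leq x_i+x_{i+1}\leq\theta-n+n_{i+3}=Y-y_{i+3},\qquad
 \sum_{i=0}^4x_i\leq2Y,
\end{equation}
where the second inequality is the sum of the five instances of the first. In
particular, $Y\geq0$.

\begin{lemma}\label{lem:count}
We have $|H\setminus E(K)|\leq0.264\,\theta Y$ and $t\geq\frac9{40}\theta Y$.
\end{lemma}

\begin{proof}
Since $y_i\leq\gamma$ for all $i$ and $Y\geq0$, each $y_i$ is at least
$-4\gamma$. Thus $n_i\leq\frac\theta4+4\gamma<0.2514\,\theta$.

By (B), at most $4\gamma|W|\leq5\gamma\theta$ edges join $W$ to $X$.
\textbf{Lemma~\ref{lem:exceptional}} then gives
\[
 |X|\leq\frac{5\gamma\theta}{\frac\theta4-24\gamma}<21\gamma .
\]
For $p\in X$, let $a_p$ be the number of edges of $G$ from $p$ to $V$. By (A) and
\textbf{Lemma~\ref{lem:exceptional}}, we have $a_p<0.501\,\theta$. Charge to $p$
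its marked edges to $V$ and half of each of its marked edges inside $X$. The
charge is at most
\[
 a_p-\Bigl(\frac\theta4-24\gamma\Bigr)+\frac{|X|}2
 \leq a_p-0.238\,\theta\leq0.525\,a_p .
\]
Let $b$ be the number of edges of $G[V]$ outside $K$. Counting endpoints in $V$
gives $2b+\sum_{p\in X}a_p\leq\sum_in_ix_i$. Together with \eqref{eq:slack}, this yields
\[
 |H\setminus E(K)|\leq b+0.525\sum_{p\in X}a_p
 \leq0.525\sum_{i=0}^4n_ix_i
 \leq0.525\cdot0.2514\,\theta\cdot2Y\leq0.264\,\theta Y .
\]

It remains to estimate $|E(K)|$. By \eqref{eq:slack}, each $y_i$ is at most $Y$.
If no $y_i$ is negative, then $\sum_i|y_i|=Y$. Otherwise the positive terms have
sum at most $4Y$, so $\sum_i|y_i|\leq7Y$. In both cases
$\sum_iy_iy_{i+1}\leq4\gamma\cdot7Y\leq0.01\,\theta Y$. Therefore
\[
 |E(K)|=\frac5{16}\theta^2-\frac{\theta Y}2+\sum_{i=0}^4y_iy_{i+1}
 \leq\frac5{16}\theta^2-0.49\,\theta Y .
\]
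Adding the two estimates gives $t\geq0.226\,\theta Y\geq\frac9{40}\theta Y$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:stability}}]
The hypotheses are those in \eqref{eq:setting}. By \textbf{Lemma~\ref{lem:count}},
\[
 |H\setminus E(K)|\leq0.264\cdot\frac{40}9\,t\leq\frac65\,t .\qedhere
\]
\end{proof}

\subsection{The Residue of $\theta$ Modulo Four}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:exact}}]
Write $\theta=4r+k$ with $0\leq k\leq3$, and put $t=\frac5{16}\theta^2-|H|$. If
$\theta\geq10^{33}$, we may assume that $|H|>F(\theta)-\frac\theta{60}$. Then
\eqref{eq:F} gives $t<\frac\theta2\leq10^{-33}\theta^2$. If $\theta<10^{33}$,
then $k=0$ and we may assume that $|H|\geq F(\theta)$. Then $t=0$ by
\textbf{Theorem~\ref{thm:product}}. In both cases \eqref{eq:setting} holds and
$|H|>F(\theta)-\frac\theta{60}$.

Take the blow-up $K$ from \textbf{Subsection~\ref{sub:count}}. Since $Y\geq0$ and
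$n$ is an integer, we have $n\leq5r+k$. Suppose that $n\leq5r+k-1$. Then
$Y\geq1+\frac k4$, so \textbf{Lemma~\ref{lem:count}} and \eqref{eq:F} give
\[
 F(\theta)-|H|\geq\frac9{40}\Bigl(1+\frac k4\Bigr)\theta-\frac{k\theta}8-c_k
 =\frac{36-11k}{160}\,\theta-c_k .
\]
For $k\neq1$ we have $c_k\leq0$, and the right-hand side is at least
$\frac{3\theta}{160}$. For $k=1$ it equals $\frac{25\theta}{160}-\frac3{16}$.
In either case it exceeds $\frac\theta{60}$, a contradiction.

Thus $n=5r+k$ and $Y=\frac k4$. By \eqref{eq:slack}, the nonnegative integers
$x_i$ have sum at most $\frac32$. After rotating the indices, we may assume that
$x_1=x_2=x_3=x_4=0$. Then every edge of $G$ meeting
$V_1\cup V_2\cup V_3\cup V_4$ belongs to $K$.

Suppose that $pq\in H\setminus E(K)$. Both $p$ and $q$ lie in $V_0\cup X$, so
neither has a neighbor in $V_2\cup V_3$. However, \textbf{Lemma~\ref{lem:core}}
provides a marked edge between $W_2$ and $W_3$, contrary to \eqref{eq:cover}.
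Hence $H\subseteq E(K)$, which proves the last assertion of the theorem.

Finally, put $k_i=n_i-r$. The first inequality in \eqref{eq:slack} gives
$k_i\geq0$, and $\sum_ik_i=k\leq3$. Therefore
\[
 |H|\leq|E(K)|=5r^2+2rk+\sum_{i=0}^4k_ik_{i+1}
 \leq5r^2+2rk+\Bigl\lfloor\frac{k^2}4\Bigr\rfloor=F(\theta).
\]
Up to the symmetries of the five-cycle, the last inequality is an equality
exactly for the five vectors listed before \textbf{Theorem~\ref{thm:exact}}. So
$|H|=F(\theta)$ if and only if $H$ is the edge set of a $\theta$-extremal blow-up.
\end{proof}

\end{document}
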